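\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\FOML}{\ensuremath{\mathsf{FOML}}}
\newcommand{\EXP}{\ensuremath{\mathsf{EXPTIME}}}
\newcommand{\TEXP}{\ensuremath{\mathsf{3EXPTIME}}}
\newcommand{\Glob}{\mathsf{G}}
\newcommand{\Fut}{\mathsf{F}}
\newcommand{\All}{\mathsf{A}}
\newcommand{\Ex}{\mathsf{E}}
\newcommand{\Par}{\mathrm{Par}}
\newcommand{\tp}{\mathrm{tp}}
\newcommand{\cl}{\mathrm{cl}}
\newcommand{\rk}{\mathrm{rk}}
\newcommand{\pred}{\mathrm{pred}}

\title{Bundled fragments of first-order modal logic with fixpoints:\\
the limits of decidability}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
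Bundled fragments of first-order modal logic tie each quantifier to a modality, and leave arities and the number of variables unrestricted. Their known decision procedures rely on the fact that a formula looks only boundedly many steps ahead. We determine which combinations of the four basic bundles stay decidable with global assumptions, reachability and fixpoints. The bundle $\exists\Box$ stays decidable, over constant and over increasing domains, when the modal $\mu$-calculus is added with one individual parameter per recursion. The same holds for $\Box\exists$ over increasing domains. In every other case global consequence is already undecidable, and with two parameters every bundle is undecidable. The $\exists\Box$ fixpoint logic can moreover be merged with the monodic fragments into a single decidable logic. We also show that every bundle is undecidable over transitive, symmetric and Euclidean frames, so that in the modal cube $\exists\Box$ is decidable exactly for K, D and T. Finally, with unrestricted recursion even the one-variable fragment of the first-order $\mu$-calculus is undecidable.

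\medskip\noindent\textbf{Keywords:} first-order modal logic, bundled fragments, monodic fragments, $\mu$-calculus, decidability.
\end{abstract}

\section{Introduction}

The title of a paper by Vardi \cite{Var97} asks:
\begin{quote}\emph{Why is modal logic so robustly decidable?}\end{quote}
The adverb is the point. Propositional modal logic is useful in verification and knowledge representation because it stays decidable when we add background axioms, reachability, fixpoints or the usual frame conditions.

In first-order modal logic (\FOML) even plain decidability is rare: two variables and unary predicates are enough to lose it \cite{KKZ05}. The established remedy is the \emph{monodic} restriction, under which a modality applies only to formulas with at most one free variable. Monodic fragments are robust in Vardi's sense \cite{HWZ00,WZ01,HWZ02,FT11}, but they cannot say how a relation between two objects changes from one world to the next.

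Wang \cite{Wan17} found a second remedy in the logic of knowing how and knowing what: allow quantifiers only inside the \emph{bundle} $\exists x\Box$. Padmanabha, Ramanujam and Wang \cite{PRW18} turned this into a general programme, which was continued in \cite{LPRW23,JP25}. Table~\ref{tab:old} gives a selection of the results.

\begin{table}[ht]
\centering\small
\begin{tabular}{|l|l|l|l|}
\hline
Language & Models & Status & Ref.\\\hline
monodic (monadic, two-variable, guarded) & many modal and temporal & decidable & \cite{HWZ00,WZ01,HWZ02}\\
$\exists\Box$ & all frames, both domains & decidable & \cite{Wan17,PRW18}\\
$\exists\Box$ & S5 & undecidable & \cite{Wan17}\\
$\forall\Box$;\ \ $\Box\forall$ & all frames, constant & undecidable & \cite{PRW18,LPRW23}\\
$\exists\Box,\forall\Box$;\ \ $\forall\Box,\Box\forall,\Box\exists$;\ \ $\exists\Box,\Box\exists$ & all frames, increasing & decidable & \cite{PRW18,LPRW23,JP25}\\\hline
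\end{tabular}
\caption{Earlier results. Semicolons separate different fragments.}\label{tab:old}
\end{table}

The positive results on bundles in this table all work with tree models of bounded depth. Are bundles robust as well? The question for frame classes such as T and S4 is raised in \cite{PRW18}. For global assumptions and recursion we know of no earlier answer. Yet recursion is what a specification needs. Write $\Glob$ for ``in all reachable worlds'' and $\Fut$ for ``in some reachable world''. We would like to reason with statements such as these:
\begin{itemize}
\item Job $x$ is sure to finish, and until then there is at each step a processor that is guaranteed to hold it next: $\mu Z.\,(\mathit{Done}(x)\lor\exists y\Box(\mathit{Holds}(y,x)\land Z))$.
\item Every request can eventually be served: $\Glob\forall x(\mathit{Req}(x)\to\Fut\,\mathit{Done}(x))$.
\end{itemize}
The first is bundled and not monodic, and the second is monodic and not bundled. In both, the recursion carries a single object $x$, which we call its \emph{parameter}.

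Our main result is the classification in Table~\ref{tab:new} (Theorem~\ref{thm:main}). In the decidable cases, arities, the number of variables, the number of free variables under a modality and the alternation of fixpoints are all unrestricted. We require only that mutually recursive fixpoints share their parameter.

\begin{table}[ht]
\centering\small
\begin{tabular}{|l|l|l|l|}
\hline
 & \multicolumn{2}{c|}{Fixpoints with no or one parameter} & Two parameters\\
Bundles & Constant domain & Increasing domain & Either domain\\\hline
$\exists\Box$ & \textbf{decidable} & \textbf{decidable} & undecidable\\
$\Box\exists$ & undecidable & \textbf{decidable} & undecidable\\
$\exists\Box$ and $\Box\exists$ & undecidable & undecidable & undecidable\\
any set with $\forall\Box$ or $\Box\forall$ & undecidable & undecidable & undecidable\\\hline
\end{tabular}
\caption{Satisfiability with fixpoints. The negative entries in the two middle columns hold already for global consequence.}\label{tab:new}
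\end{table}

Three further results complete the picture.
\begin{itemize}
\item \emph{The two remedies are compatible.} The $\exists\Box$ fixpoint logic and the monodic fixpoint logics can be used together, with all predicates shared, and the result is decidable (Theorem~\ref{thm:merge}). It contains both examples above.
\item \emph{Introspection defeats every bundle.} Over K4, S4, KB, K5 and the other eight logics of the modal cube above them, every bundled fragment is undecidable. For the basic bundles, two variables and unary predicates suffice (Theorem~\ref{thm:frames}).
\item \emph{Recursion has to be restricted.} Otherwise even the one-variable fragment is undecidable (Theorem~\ref{thm:one}).
\end{itemize}

The idea behind decidability is as follows. With fixpoints a tableau never stops, and it keeps creating witnesses. But a link between two objects survives only boundedly many steps. Apart from a bounded core, the objects of a world therefore fall into unlinked groups of bounded size, and equal groups can be identified. Always keeping the oldest group ensures that least fixpoints remain true.

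Section~\ref{sec:def} defines the logics. Sections~\ref{sec:undec} and~\ref{sec:dec} prove the negative and the positive results. Section~\ref{sec:merge} joins bundled and monodic formulas, and Section~\ref{sec:disc} lists what is left open.

\section{The bundled fixpoint fragments of \FOML}\label{sec:def}

As in \cite{PRW18}, there is no equality and there are no constants or function symbols. Predicates of arity $0$ are called \emph{letters}.

\begin{definition}
The formulas of the first-order modal $\mu$-calculus are
\[\phi::=P\bar x\mid Z\mid\neg\phi\mid\phi\land\phi\mid\Box\phi\mid\exists x\phi\mid\mu Z.\phi,\]
where in $\mu Z.\phi$ the fixpoint variable $Z$ occurs only under an even number of negations. We use the usual abbreviations $\top,\lor,\to,\Diamond,\forall,\nu$, and put $\Glob\phi=\nu Z.(\phi\land\Box Z)$ and $\Fut\phi=\neg\Glob\neg\phi$.
\end{definition}

\begin{definition}
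An \emph{increasing domain model} $M$ consists of a frame $(W,R)$ and, for each $w\in W$, a classical structure with non-empty domain $D_w$, such that $wRu$ implies $D_w\subseteq D_u$. It has \emph{constant domain} if all $D_w$ are equal.
\end{definition}

Formulas are evaluated at a world $w$ under an assignment $\sigma$ with values in $D_w$. Quantifiers range over $D_w$, and $\Box$ ranges over the successors of $w$. A fixpoint variable denotes a set of worlds. For fixed $\sigma$, the formula $\mu Z.\phi$ denotes the least fixed point of the map that sends $X$ to the set of worlds where $\phi$ holds under $\sigma$ with $Z$ read as $X$. Satisfiability always refers to sentences.

A formula is \emph{clean} if no variable of either kind is bound twice or is both bound and free. The following notions apply after renaming to clean form. We call $\mu Z.\psi$ or $\nu Z.\psi$ the \emph{binder} of $Z$, and $\psi$ its \emph{body}.

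\begin{definition}
The set $\Par(Z)$ of \emph{parameters} of $Z$ consists of the free individual variables of the binder of $Z$, together with the parameters of all fixpoint variables that are free in this binder. A formula is \emph{uniform} if $\Par(Y)=\Par(Z)$ whenever $Y$ is free in the binder of $Z$.
\end{definition}

Uniformity is automatic if there are no parameters. It is also automatic if no quantifier stands between a binder and an occurrence of its variable, as happens when formulas of the propositional $\mu$-calculus are used as connectives. It also allows recursion through quantifiers, as in the first example of the introduction.

\begin{definition}
A \emph{bundle} is a word over $\{\forall,\exists,\Box,\Diamond\}$ that contains a quantifier and is used as a single operator. The \emph{basic} bundles are $\exists\Box,\forall\Box,\Box\exists,\Box\forall$. For a set $B$ of bundles, $L(B)$ is built from atoms by Boolean connectives, $\Box$ and the members of $B$. The logic $\mu_k(B)$ consists of the uniform formulas built with these operators and with fixpoints that have at most $k$ parameters.
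\end{definition}

A sentence $\psi$ is a \emph{global consequence} of $\phi$ if $\psi$ holds everywhere in each model in which $\phi$ holds everywhere. Equivalently, $\Glob\phi\land\neg\psi$ is unsatisfiable. So global consequence in $L(B)$ reduces to unsatisfiability in $\mu_0(B)$.

\section{Undecidability results}\label{sec:undec}

A \emph{tiling system} is a finite set $T$ with horizontal and vertical matching relations $H,V\subseteq T^2$. It tiles $\mathbb N^2$ iff it tiles $\mathbb Z^2$, and we then say that it \emph{tiles}. This property is undecidable \cite{Ber66}. We use tiles as unary predicates, and write $e_1=(1,0)$ and $e_2=(0,1)$. The following observation is standard.

\begin{lemma}\label{lem:grid}
Let $E\neq\emptyset$ be a set labelled with tiles. Let $h,v$ be binary relations on $E$ that respect $H,V$, such that every element has an $h$-successor and a $v$-successor. Suppose that $v(a,b)$, $h(a,c)$ and $h(b,d)$ imply $v(c,d)$. Then the system tiles.
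\end{lemma}
\begin{proof}
Choose a $v$-chain $a_{0,0},a_{0,1},\dots$ and, for each $j$, an $h$-chain $a_{0,j},a_{1,j},\dots$. Induction on $i$ gives $v(a_{i,j},a_{i,j+1})$.
\end{proof}

\subsection{Two parameters and frame conditions}

Fix any bundle. Make all but one of its quantifiers vacuous, and dualise if necessary. This gives an operator $\All x=\alpha\,\forall x\,\beta$, where $\alpha,\beta$ are words of modalities, and its dual $\Ex x=\neg\All x\neg$. Let $\ell$ be the length of $\alpha\beta$. If every world reachable from $w$ has a successor, then:
\begin{itemize}
\item if $\All x\phi$ holds at $w$, then for each $a\in D_w$ some world $\ell$ steps from $w$ satisfies $\phi(a)$;
\item if $\Ex x\phi$ holds at $w$, then some world $u$ that is $\ell$ steps from $w$ satisfies $\phi(a)$ for some $a\in D_u$.
\end{itemize}
These weak quantifiers suffice if facts can be made to persist, because we can then meet their demands one at a time along a single path. This is the forcing idea behind Fitting's embedding of classical logic into S4 \cite{Fit70}. We combine it with the device of letting a world mark a grid point, as in \cite{KKZ05}. Put
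\begin{align*}
\chi_h(x,y)&=(Q_1y\to Q_2x)\land(Q_3x\to Q_4y)\land\textstyle\bigvee_{(s,t)\in H}(sx\land ty),\\
\chi_v(x,y)&=(Q_2y\to Q_3x)\land\textstyle\bigvee_{(s,t)\in V}(sx\land ty),\\
\chi_0(x,y)&=\neg(Q_4x\land Q_1y),\qquad\qquad
\chi_t(x)=tx\land\textstyle\bigwedge_{s\neq t}\neg sx\quad(t\in T).
\end{align*}
Suppose that each of these formulas $\chi$ is assigned a formula $\chi^\infty$ with the same free variables. Define
\[\Theta=\Diamond\top\land\All x\textstyle\bigvee_t\chi_t^\infty\land\All x\Ex y\,\chi_h^\infty\land\All x\Ex y\,\chi_v^\infty\land\All x\All y(\chi_v^\infty\lor\chi_0^\infty)\land\All x\Diamond Q_1x .\]
Call a frame \emph{rich} if its worlds can be coloured with $\mathbb Z^2$ so that every world has a successor of every colour. Examples are an infinite set with the universal relation, $(\mathbb N,<)$, $(\mathbb Q,<)$ and $(\mathbb R,<)$.

\begin{lemma}\label{lem:force}
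\textup{(a)} Let $\Theta$ hold everywhere in an increasing domain model. Suppose that whenever $\chi^\infty$ holds of some elements at a world, $\chi$ holds of them at almost all positions of every infinite path from that world. Then the system tiles.

\textup{(b)} If the system tiles, every rich frame carries a constant domain model with the following property: $\Theta$ holds everywhere, provided that $\chi^\infty$ holds everywhere of any elements of which $\chi$ holds everywhere.
\end{lemma}
\begin{proof}
(a) We build an infinite path and a countable set $E$ in stages. At each stage we have a finite path and finitely many elements of the domain of its last world. We start with one world and one element. For elements $a,b$ obtained so far, the \emph{tasks} are to extend the path to a world where:
\begin{itemize}
\item $\chi_t^\infty(a)$ holds for some $t$;
\item $\chi_h^\infty(a,c)$ holds for some $c$, which is added to $E$, and likewise for $\chi_v^\infty$;
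\item $\chi_v^\infty(a,b)$ or $\chi_0^\infty(a,b)$ holds;
\item $Q_1a$ holds.
\end{itemize}
By $\Theta$, any task can be carried out at any stage and followed by one more step. Schedule every task infinitely often.

Let $h(a,b)$ mean that $\chi_h(a,b)$ holds at almost all positions of the path. Define $v$ and the tile of an element in the same way. Only the last hypothesis of Lemma~\ref{lem:grid} needs checking. Assume $v(a,b)$, $h(a,c)$ and $h(b,d)$. At each sufficiently late position where $Q_1d$ holds we get $Q_2b$, then $Q_3a$, then $Q_4c$. So $\chi_0(c,d)$ fails infinitely often, and the third task gives $v(c,d)$.

(b) Take the domain $\mathbb Z^2$, with the same tiling in every world. In a world of colour $z$, let $Q_1,Q_2,Q_3,Q_4$ hold only of $z$, $z-e_1$, $z-e_1-e_2$, $z-e_2$ respectively. Then $\chi_h(a,a+e_1)$, $\chi_v(a,a+e_2)$ and $\Diamond Q_1a$ hold everywhere. So do $\chi_t(a)$ for the tile $t$ of $a$, and $\chi_0(a,b)$ for $b\neq a+e_2$. As every world has a successor, the modalities in $\All$ and $\Ex$ make no difference.
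\end{proof}

\begin{theorem}\label{thm:frames}
Let $B$ be any non-empty set of bundles. The following problems are undecidable, over constant and over increasing domains.
\begin{enumerate}
\item Satisfiability in $\mu_2(B)$.
\item Satisfiability in $L(B)$ over any class of frames that contains a rich frame and whose members are all transitive, all Euclidean or all symmetric.
\end{enumerate}
Only unary predicates are needed and, apart from vacuous quantifiers, only two variables.
\end{theorem}
\begin{proof}
For (1), take $\chi^\infty=\Glob\chi$ and the sentence $\Glob\Theta$, and apply Lemma~\ref{lem:force} to the generated submodel.

Transitive frames satisfy $R^3\subseteq R^2$. So do Euclidean frames: from $wRu_1Ru_2Ru_3$ we get $u_1Ru_1$, then $u_2Ru_1$, then $u_1Ru_3$. In both cases take $\chi^\infty=\Box\Box\chi$ and the sentence $\Theta\land\Box\Theta\land\Box\Box\Theta$.

For symmetric frames, take $\chi^\infty=\Box\chi$ and insert $\Box^\ell$ after each $\All$ and $\Ex$ in $\Theta$. The model in Lemma~\ref{lem:force}(b) satisfies this sentence. Conversely, suppose that it holds at $w$. All worlds reachable from $w$ have a successor and have domain $D_w$, and every path can be retraced. So at $w$, the formula $\All x\Box^\ell\phi$ implies $\forall x\phi$, and $\Ex x\Box^\ell\phi$ implies $\exists x\phi$. Now repeat the last paragraph of the proof of Lemma~\ref{lem:force}(a), with $E=D_w$ and with ``at all successors of $w$'' in place of ``at almost all positions''.
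\end{proof}

The infinite universal frame is a frame for every logic of the modal cube. So the theorem covers all twelve of these logics other than K, D and T. It also covers S4.2, S4.3 and K4.3.

\subsection{Global assumptions}

\begin{theorem}\label{thm:allbox}
Global consequence is undecidable in $L(\forall\Box)$ and in $L(\Box\forall)$, over constant and over increasing domains.
\end{theorem}
\begin{proof}
Here $\All x$ is $\forall x\Box$ or $\Box\forall x$. For each $\chi(\bar x)$ above take a new predicate $P_\chi$, put $\chi^\infty=\Box\Box P_\chi\bar x$, and add to $\Theta$ the conjunct
\[\All x\All y\,(P_\chi\bar x\to\chi\land\Box P_\chi\bar x).\]
Suppose that the result holds everywhere. For elements of $D_w$, the implication then holds at every world two or more steps from $w$, so Lemma~\ref{lem:force}(a) applies. Conversely, in the model of Lemma~\ref{lem:force}(b), let $P_\chi$ hold in all worlds of exactly those elements of which $\chi$ holds everywhere. Thus $\neg\top$ is a global consequence of our sentence iff the system does not tile.
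\end{proof}

The bundles $\exists\Box$ and $\Box\exists$ do not offer this way of making a binary relation persist, and a different idea is needed. Each world will choose its own predecessor function, which is remembered for just two steps. Because the lifetimes of consecutive functions overlap, we can force them to define the same numbers.

\begin{theorem}\label{thm:boxex}
Global consequence is undecidable in $L(\Box\exists)$ over constant domains, and in $L(\exists\Box,\Box\exists)$ over increasing domains.
\end{theorem}
\begin{proof}
We first use an unbundled sentence. Take unary predicates $O,Q,Q^+$ and letters $o$, $r$ and $p_t$ for $t\in T$. Let $\xi_1(x,y)$ be the conjunction of the following formulas, where $\kappa$ is $Q^+x\leftrightarrow(\neg Ox\land Qy)$:
\begin{enumerate}
\item[(1)] $(Ox\to\Box Ox)\land(\neg Ox\to\Box\neg Ox)$;
\item[(2)] $(o\to(Qx\leftrightarrow Ox))\land(Qx\land Ox\to o)$;
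\item[(3)] $\Diamond Qx$;
\item[(4)] $(o\lor\Diamond r)\land(Qx\to\Box(r\to Q^+x))\land(\neg Qx\to\Box(r\to\neg Q^+x))$;
\item[(5)] $\Box\kappa\land\Box\Box\kappa$;
\item[(6)] $x$ has exactly one tile, and at most one $p_t$ is true;
\item[(7)] $\bigwedge_s\big(sx\to\Box((Qx\to p_s)\land\bigvee_{(s,t)\in V}tx)\big)$ and $\neg Ox\to\bigvee_{(s,t)\in H}(sy\land tx)$.
\end{enumerate}
Put $\xi_2=\Box(Qx\to Q^+y)$, $\xi_3=Oy$ and $\Xi=\forall x\bigwedge_{i=1}^3\exists y\,\xi_i$.

\medskip\noindent\emph{A tiling $\tau$ of $\mathbb Z^2$ gives a constant domain model in which $\Xi$ holds everywhere.}
The domain is $\mathbb N$, and the worlds are the triples $(j,n,b)\in\mathbb N^2\times\{0,1\}$. The successors of $(j,n,b)$ are all $(j+1,n',0)$ and, if $n>0$, also $(j+1,n-1,1)$. At $(j,n,b)$ let $O=\{0\}$, $Q=\{n\}$ and $Q^+=\{n+1\}$, and give $d$ the tile $\tau(d,j)$. Let $o$ hold iff $n=0$, let $r$ hold iff $b=1$, and let $p_t$ hold iff $t=\tau(n,j-1)$. For $x=d$, the three witnesses are $\max(d-1,0)$, $d+1$ and $0$.

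\medskip\noindent\emph{If $\Xi$ holds everywhere in an increasing domain model, then the system tiles.}
Let $\pred_w(d)\in D_w$ be a witness for $\xi_1$ at $w$ and $d$. Let $Q_w$, $Q_w^+$ and $N_0^w$ be the extensions of $Q$, $Q^+$ and $O$ at $w$, and put
\[N^w_{n+1}=\{d\in D_w\setminus N_0^w:\pred_w(d)\in N^w_n\}.\]
We prove by induction on $n$ that, for all $w$:
\begin{enumerate}
\item[(a)] $N^u_n\cap D_w=N^w_n$ whenever $wRu$;
\item[(b)] if $Q_w$ meets $N^w_n$, then $Q_w=N^w_n$;
\item[(c)] $N^w_n\neq\emptyset$.
\end{enumerate}
For $n=0$ use (1), (2) and $\xi_3$. Assume (a)--(c) for $n$. Together with (3) and (5) they give:
\begin{enumerate}
\item[(d)] every world has a successor $u$ with $Q_u=N^u_n$;
\item[(e)] if $u$ is one or two steps from $w$ and $Q_u=N^u_n$, then $Q^+_u\cap D_w=N^w_{n+1}$.
\end{enumerate}
To get (a) for $n+1$, choose a successor $u'$ of $u$ as in (d), and apply (e) to the pairs $w,u'$ and $u,u'$.

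For (b), let $d\in Q_w\cap N^w_{n+1}$. By (2), $o$ fails at $w$. So (4) gives a successor $u$ with $Q_w=Q^+_u\cap D_w$. By (5) we have $\pred_w(d)\in Q_u$, and also $\pred_w(d)\in N^w_n\subseteq N^u_n$. Hence $Q_u=N^u_n$, and (e) gives $Q_w=N^w_{n+1}$.

For (c), take $d\in N^w_n$ and a successor $u$ of $w$ as in (d). The witness for $\xi_2$ at $w$ and $d$ lies in $Q_u^+\cap D_w=N^w_{n+1}$. This completes the induction.

By (d), (6) and (7), all members of $N^w_n$ have the same tile at $w$. Take an infinite path $w_0Rw_1R\cdots$ and give the point $(n,j)$ the tile of $N^{w_j}_n$ at $w_j$. By (a) and (7), this is a tiling.

\medskip\noindent\emph{Bundling.}
Put each $\xi_i$ in negation normal form. Obtain $\xi_i'$ by replacing, recursively, $\Box\psi$ with $\Box^3\psi'$ and $\Diamond\psi$ with $\Diamond(p\land\Box^2\psi')$, where $p$ is a new letter. Let
\[\Xi_1=p\to\Diamond\forall x\big(\Diamond\top\land\textstyle\bigwedge_i\Box\exists y\,\xi_i'\big),\qquad
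\Xi_2=p\to\Diamond\forall x\big(\Diamond\top\land\textstyle\bigwedge_i\exists y\Box\,\xi_i'\big).\]
These belong to $L(\Box\exists)$ and $L(\exists\Box,\Box\exists)$ respectively.

Given a tiling, replace each world of the model above by a chain of three worlds. Let $p$ hold only at the first, and put the original structure at the third. Then $\Xi_1$ and $\Xi_2$ hold everywhere, and $p$ holds somewhere.

Conversely, suppose that $p$ holds somewhere, and that either $\Xi_2$ holds everywhere, or $\Xi_1$ does and the domain is constant. Form a new model whose worlds are the pairs $(w,u)$ such that $wRu$ and $w$ satisfies the subformula $\forall x(\cdots)$. Such pairs exist. Give $(w,u)$ the domain $D_w$ and the predicates of $u$, and let it see $(w',u')$ iff $uR^2w'$.

By induction on $\psi$, if $\psi'$ holds at $u$ of elements of $D_w$, then $\psi$ holds of them at $(w,u)$. In the case of $\Diamond$ we use that each $p$-world has a successor $w'$ that begins a pair. Under either hypothesis the witnesses for $y$ lie in $D_w$. So $\Xi$ holds everywhere in the new model, and the system tiles. Thus, over the stated domains, $\neg p$ is a global consequence of $\Xi_i$ iff the system does not tile.
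\end{proof}

\section{Decidability results}\label{sec:dec}

\subsection{Increasing domain models}

We work with clean sentences in negation normal form, given by
\[\phi::=P\bar x\mid\neg P\bar x\mid Z\mid\phi\land\phi\mid\phi\lor\phi\mid\Box\phi\mid\forall\bar x\Diamond\phi\mid\exists x\phi\mid\forall x\phi\mid\mu Z.\phi\mid\nu Z.\phi .\]
Here $\forall\bar x\Diamond$, with $\bar x$ possibly empty, is a single operator, called a \emph{diamond}. The other universal quantifiers are \emph{plain}. A \emph{modality} is a box or a diamond. Subformulas are always understood as occurrences.

\begin{definition}
A sentence is \emph{thin} if:
\begin{enumerate}
\item[(T1)] it is uniform, and each fixpoint has at most one parameter;
\item[(T2)] each subformula that starts with a plain $\forall$ is the argument of a diamond or the body of a fixpoint without parameters;
\item[(T3)] between a plain $\forall$ and each $\exists$ in its scope there is a modality.
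\end{enumerate}
\end{definition}

Sentences of $\mu_1(\exists\Box)$ are thin, since they have no plain $\forall$. Sentences of $\mu_1(\Box\exists)$ are thin, since each $\forall$ follows a $\Diamond$ and each $\exists$ follows a $\Box$.

We recall the evaluation game. Its positions are triples $(w,\xi,\sigma)$ with $\xi$ a subformula. The assignment $\sigma$ is defined on the parameters of the nearest binder strictly above $\xi$, and on the variables quantified between that binder and $\xi$. If there is no such binder, it is defined on all variables quantified above $\xi$.

Verifier moves at $\lor$ and $\exists$. Refuter moves at $\land$, $\Box$ and plain $\forall$. At a diamond, Refuter chooses the values of $\bar x$, and then Verifier chooses a successor. From $Z$, and from its binder, play goes to the body, and $\sigma$ is restricted to $\Par(Z)$. Verifier wins at a literal iff it is true, and a player who cannot move loses. She wins an infinite play iff the outermost fixpoint variable visited infinitely often is bound by $\nu$.

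A sentence is true iff Verifier wins this parity game (see \cite{Gra07}). She has a positional strategy that wins from all her winning positions \cite{EJ91}.

We shall find small models among Kripke sheaves (see \cite{GSS09}), in which distinct objects may become identified.

\begin{definition}
A \emph{sheaf} consists of a tree, a non-empty classical structure $S_v$ for each node $v$, and a map $f_u:S_v\to S_u$ for each child $u$ of $v$. The elements of $S_v$ are called \emph{tokens}. The maps need not be injective or preserve predicates. The \emph{width} of the sheaf is $\sup_v|S_v|$.

Truth is defined by the game above, where a move from $v$ to $u$ replaces $\sigma$ by $f_u\sigma$. A sentence is \emph{true in the sheaf} if it is true at the root.

The sheaf is \emph{drawn from} a model $M$ if there are worlds $w_v$ and maps $S_v\to D_{w_v}$ that preserve and reflect all atoms, such that $w_vRw_u$ for each child $u$ of $v$.
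\end{definition}

\begin{lemma}\label{lem:sheaf}
A sentence that is true in a sheaf has an increasing domain model.
\end{lemma}
\begin{proof}
Keep the tree. Let $D_v$ consist of the pairs $(v',s)$ where $v'$ is $v$ or an ancestor of $v$, and $s\in S_{v'}$. Let $\pi_v:D_v\to S_v$ transport $s$ along the maps $f$, and pull the predicates back along $\pi_v$. Each $\pi_v$ is onto, and $\pi_u=f_u\pi_v$ on $D_v$. So $(v,\xi,\sigma)\mapsto(v,\xi,\pi_v\sigma)$ is a bisimulation between the two games.
\end{proof}

The proof also shows that the Boolean connectives behave classically on sheaves. The next theorem is the heart of the paper.

\begin{theorem}\label{thm:small}
Let $\theta$ be a thin sentence of length $m$ that is true at some world of an increasing domain model $M$. Then $\theta$ is true in a sheaf of width $2^{2^{m^{O(1)}}}$ drawn from $M$.
\end{theorem}

\begin{proof}
Fix a positional winning strategy for Verifier in $M$. We build the sheaf from the root down. Each node $v$ gets a world $w_v$, a set $S_v$ of tokens, and a set $\Gamma_v$ of \emph{obligations} $(\xi,\sigma)$, where $\sigma$ takes values in $S_v$. When a token $b$ is created, it receives a fixed image $g(b)$ in $M$. The predicates of $S_v$ are pulled back from $w_v$ along $g$.

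\medskip\noindent\textbf{Saturation.}
A node $v$ starts with some inherited tokens and obligations. The root lies over a world satisfying $\theta$, and starts with one token and the obligation $(\theta,\emptyset)$. We treat each obligation $(\xi,\sigma)$ once, consulting the strategy at $(w_v,\xi,g\sigma)$.
\begin{itemize}
\item For a conjunction, add both conjuncts. For a disjunction, add the disjunct chosen by the strategy.
\item For $Z$ or its binder, add the body, with $\sigma$ restricted to $\Par(Z)$.
\item For $\exists y\psi$, create a token $b$ whose image is the element chosen by the strategy, and add $(\psi,\sigma[y\mapsto b])$.
\item For plain $\forall y\psi$, add $(\psi,\sigma[y\mapsto b])$ for all tokens $b$ of the node, including new ones.
\end{itemize}

\noindent\textbf{Children.}
For each $(\forall\bar x\Diamond\psi,\sigma)\in\Gamma_v$ and each extension $\sigma'$ of $\sigma$ to $\bar x$ by tokens of $S_v$, create a child $u$. Let $w_u$ be the successor that the strategy chooses against $g\sigma'$. The values of $\sigma'$ are said to be \emph{selected} at $u$. Put
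\[\Delta=\{(\psi,\sigma')\}\cup\{(\chi,\tau):(\Box\chi,\tau)\in\Gamma_v\}.\]
Below we define an idempotent map $f_u:S_v\to S_v$ such that
\begin{equation}\label{eq:retract}
(\chi,\tau)\in\Delta\quad\text{implies}\quad(\chi,f_u\tau)\in\Delta.\tag{$*$}
\end{equation}
The child inherits the tokens in the range of $f_u$, and those obligations of $\Delta$ that use only these tokens.

So obligations are discarded but never rewritten. Each surviving obligation therefore has a \emph{derivation} from $(\theta,\emptyset)$ by the steps above, in which the maps $f$ play no part. The $g$-image of a derivation is a partial play that follows the strategy. In particular, every obligation is mapped to a winning position, and all literals in $\Gamma_v$ are true in $S_v$.

\medskip\noindent\textbf{How tokens are linked.}
Go up from a subformula $\xi$ to the first diamond, plain $\forall$ or binder strictly above it. If this is $\forall y$, or a binder with parameter $y$, call $y$ the \emph{lead variable} of $\xi$. In all other cases $\xi$ has no lead variable. The \emph{lead} of an obligation is the value of its lead variable. The \emph{anchor} of a token is the lead, if any, of the obligation that created it.

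\medskip\noindent\emph{Claim 1. An obligation in $\Gamma_v$ is determined by its formula and its lead, if it has one.}

We argue for all nodes at once, by induction on the distance of the formula $\xi$ from the nearest binder above it, or from $\theta$ if there is none. The claim is clear if $\xi$ is $\theta$ or a body. Otherwise let $\xi'$ be the formula immediately above $\xi$. If $\xi'$ starts with $\land$, $\lor$, $\exists$ or $\Box$, it has the same lead variable as $\xi$, and each obligation for $\xi'$ yields at most one for $\xi$ at a given node. If $\xi'$ starts with a diamond, at most one obligation for $\xi$ is inherited. If $\xi'=\forall y\,\xi$, then $\xi'$ has no lead variable by (T2). So it has at most one obligation, whose instances are determined by the value of $y$. This proves the claim.

Consequently, at most $m$ tokens with a given anchor are created at one node, and at most $m$ without an anchor.

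\medskip\noindent\emph{Claim 2. If $b_1,\dots,b_j$ are created at the same node and each is the anchor of the next, then $j\le m$.}

A token $b$ created at $v$ enters the obligations of $v$ only as the value of a variable $y$ that is bound by the $\exists$ that created $b$, or by a plain $\forall$. Every obligation at $v$ in which $y$ has the value $b$ lies in the scope of that quantifier, with no modality in between. This property survives a step from $Z$ to its body, since $y$ is kept only if it is quantified above the binder of $Z$. Now let $b$ be the lead of an existential obligation at $v$. By (T3), the lead variable is not bound by a plain $\forall$. So the quantifier that creates $b_{i+1}$ lies strictly inside the one that creates $b_i$, and the claim follows.

By Claims 1 and 2, saturation terminates, and it turns $n$ inherited tokens into at most $(n+1)(m+1)^m$ tokens.

Now consider the step from $v$ to a child $u$. The \emph{age} of a token in $S_v$ is the distance from the node where it was created to $v$. The token is \emph{young} if its age is at most $m$, and \emph{old} otherwise. The initial token counts as old. Turn $S_v$ into a forest by attaching each young token to its anchor, if it has one in $S_v$. We call the trees of this forest \emph{groups}. Old tokens can only be roots of groups.

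Put $k=m(m+1)$. At most $k$ tokens are attached to any token, and by Claim 2 a path from a root contains at most $k$ young tokens. So a group has at most $c=(k+1)^k$ members.

Call a token \emph{special} if it is young and was created without an anchor, or if it was selected at $u$ or at one of the $m$ nearest ancestors of $u$. The \emph{core} $K$ is the union of the groups that contain a special token. Thus $|K|\le 2kc$.

\medskip\noindent\emph{Claim 3. The tokens of any obligation in $\Delta$ lie in $K\cup C$ for a single group $C$.}

Follow the derivation of the obligation back to the body of the nearest binder above its formula, or to $\theta$. This passes at most $m$ modalities, and no variable changes its value on the way. If it passes a diamond, then all values present just after the last such diamond were selected there, and so are special. By (T2), every other variable is either the lead variable, or is existentially quantified below the operator that determines the lead variable. In the second case its value is young. That value is attached to the lead of our obligation or, if there is no lead, is special. This proves the claim.

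\medskip\noindent\textbf{The map $f_u$.}
Call two groups $C,C'$ outside $K$ \emph{twins} if there is an isomorphism of rooted trees $C\to C'$ with two properties. First, it preserves being old and the ages of young tokens. Second, when extended by the identity on $K$, it maps the obligations of $\Delta$ over $K\cup C$ onto those over $K\cup C'$.

In each class of twins, keep the group whose root was created first. Let $f_u$ be the identity on $K$ and on the kept groups. Let it map every other group to its kept twin by such an isomorphism. Claim 3 gives \eqref{eq:retract}.

There are at most $m(|K|+c)^m=2^{m^{O(1)}}$ possible obligations over $K\cup C$. So there are at most $2^{2^{m^{O(1)}}}$ classes of twins, and the width is as stated.\footnote{Folding isomorphic pieces onto each other is also how one bounds the cores of graphs of bounded tree-depth \cite{NO06}. Giving precedence to the older copy is familiar from the determinisation of $\omega$-automata \cite{Saf88}.}

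\medskip\noindent\emph{Claim 4. Along an infinite branch, the successive images of a token under the maps $f$ are eventually constant.}

The maps preserve being old and the ages of young tokens, while ages grow by one at each step. So after $m+1$ steps all images are old. An old token is a root, and is mapped to itself or to a token created earlier. Only finitely many tokens were created earlier on the branch, so the claim follows.

\medskip\noindent\textbf{Verifier wins in the sheaf.}
She plays the disjuncts, tokens and children provided by the construction. By saturation and \eqref{eq:retract}, every position $(v,\xi,\sigma)$ reached has $(\xi,\sigma)\in\Gamma_v$. So she wins all finite plays.

Consider an infinite play, and let $Z$ be the outermost fixpoint variable visited infinitely often. From some point on, play stays inside the binder of $Z$. Suppose that it then enters the body of some $Y\neq Z$. To return to $Z$, it must leave that body through a variable that is free in the binder of $Y$. By uniformity and induction on the nesting of binders, $\Par(Y)=\Par(Z)$. So the parameter of $Z$, if there is one, is never dropped or quantified again. Its value changes only through the maps $f$, and by Claim 4 it is eventually constant.

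Hence, on a tail of the play, the successive positions at fixpoint bodies are $(v_i,\psi_i,\sigma)$ for $i\ge0$, all with the same $\sigma$. Let $(v_{i+1},\xi,\tau)$ be the position just before $(v_{i+1},\psi_{i+1},\sigma)$. Then $\psi_i$ is the body of the nearest binder strictly above $\xi$, and $\tau$ extends $\sigma$.

Follow the derivation of $(\xi,\tau)\in\Gamma_{v_{i+1}}$ backwards. It reaches the obligation $(\psi_i,\sigma)$ at an ancestor of $v_{i+1}$, possibly $v_{i+1}$ itself. The distance to that ancestor is the number of modalities between $\psi_i$ and $\xi$, so the ancestor is $v_i$. The $g$-image of this piece of the derivation, followed by the step to $\psi_{i+1}$, follows the strategy from $(w_{v_i},\psi_i,g\sigma)$ to $(w_{v_{i+1}},\psi_{i+1},g\sigma)$.

These pieces join up to a play in $M$ that starts at a winning position and follows the positional strategy. It visits the same sequence of subformulas as our tail. So $Z$ is bound by $\nu$.
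\end{proof}

\begin{lemma}\label{lem:aut}
Given a sentence of length $m$ and a number $N\ge2$, one can decide in time exponential in $N^{O(m)}$ whether the sentence is true in a sheaf of width at most $N$. The problem stays decidable if we impose decidable conditions on the structures $S_v$ and on the pairs $(S_v,S_u)$ of a parent and a child.
\end{lemma}
\begin{proof}
Take all tokens from $\{1,\dots,N\}$. Describe $S_v$ and $f_v$ by $N^{O(m)}$ propositional letters at $v$. The evaluation game is then the acceptance game of an alternating parity tree automaton of size $N^{O(m)}$, with a state for each pair $(\xi,\sigma)$. On moving to a child, the automaton uses an auxiliary state to read the map and update $\sigma$. Further states check that all labels are well formed. Non-emptiness of such automata is decidable in exponential time \cite{Wil01}. Additional conditions amount to computable finite lists of allowed labels and pairs of labels, which the automaton can also check.
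\end{proof}

Theorem~\ref{thm:small} and Lemmas~\ref{lem:sheaf} and~\ref{lem:aut} give:

\begin{corollary}\label{cor:thin}
Satisfiability of thin sentences over increasing domains is in \TEXP.
\end{corollary}

\subsection{Constant domain models}

Without plain universal quantifiers, only finitely many objects matter at any world. The others can be kept in reserve as future witnesses.

\begin{definition}
An \emph{unfolding} of a sheaf is a model on a tree with the following data. Each world $z$ lies over a node $v$ of the sheaf, with the root over the root. It has a map $t_z:D_z\to S_v$ and a finite set $X_z\subseteq D_z$. We require:
\begin{enumerate}
\item[(U1)] $t_z$ maps $X_z$ onto $S_v$, and preserves and reflects atoms on $X_z$;
\item[(U2)] each child $z'$ of $z$ lies over a child $u$ of $v$, with $X_z\subseteq X_{z'}$ and $t_{z'}=f_ut_z$ on $X_z$;
\item[(U3)] for each child $u$ of $v$ and each finite $Y\subseteq D_z$, some child $z'$ of $z$ lies over $u$ and has $Y\subseteq X_{z'}$ and $t_{z'}=f_ut_z$ on $Y$.
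\end{enumerate}
\end{definition}

\begin{lemma}\label{lem:unfold}
A sentence without plain $\forall$ that is true in a sheaf is true at the root of every unfolding. Every sheaf of finite width has an unfolding with constant domain.
\end{lemma}
\begin{proof}
Verifier copies her strategy from the sheaf through the maps $t_z$, keeping all assigned elements inside $X_z$. She uses (U1) for witnesses and literals, and (U2) for boxes. At a diamond she applies (U3) to the set of all assigned elements, including those just chosen by Refuter.

For the second claim, use the domain $\mathbb N$ and work from the root down. Given $z$, create a child $z'$ for each child $u$ of $v$ and each finite $Y\supseteq X_z$. Put $t_{z'}=f_ut_z$ on $Y$. Obtain $X_{z'}$ by adding to $Y$ finitely many other numbers, mapped onto $S_u$. Extend $t_{z'}$ arbitrarily, and pull the predicates back along it. The root is treated in the same way, with $Y=\emptyset$.
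\end{proof}

By Theorem~\ref{thm:small}, a thin sentence without plain $\forall$ is therefore satisfiable over constant domains iff it is satisfiable over increasing domains. For $L(\exists\Box)$ this is a result of \cite{PRW18}. We can now state the classification.

\begin{theorem}\label{thm:main}
Let $B$ be a non-empty set of basic bundles, and let $k\ge0$.
\begin{enumerate}
\item Over constant domains, $\mu_k(B)$ is decidable iff $k\le1$ and $B=\{\exists\Box\}$.
\item Over increasing domains, $\mu_k(B)$ is decidable iff $k\le1$ and $B$ is $\{\exists\Box\}$ or $\{\Box\exists\}$.
\end{enumerate}
The decidable cases are in \TEXP. Satisfiability in $\mu_0(\exists\Box)$ and global consequence in $L(\exists\Box)$ are \EXP-complete.
\end{theorem}
\begin{proof}
The negative cases are Theorems~\ref{thm:frames}, \ref{thm:allbox} and~\ref{thm:boxex}. The positive cases follow from Corollary~\ref{cor:thin} and Lemma~\ref{lem:unfold}. The \EXP{} lower bound is inherited from propositional modal logic \cite{FL79}.

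For the \EXP{} upper bound, run the proof of Theorem~\ref{thm:small} on a sentence of $\mu_0(\exists\Box)$. There are no lead variables. So all groups are singletons, all young tokens are special, and all groups outside the core are twins. The width is thus $O(m^2)$. By Claim 1, $\Gamma_v$ contains at most one obligation for each subformula.

Label $v$ with its set of tokens, $f_v$, $\Gamma_v$ and a copy of the obligations of its parent. This takes polynomially many letters. The automaton of Lemma~\ref{lem:aut} can now keep just $\xi$ in its state and read $\sigma$ from the label. At each move it checks that the assignment recorded for the next subformula is the one the game prescribes. At $\forall x\Diamond$ it sends one copy for each of the $O(m^2)$ values of $x$. At a literal it checks that $\Gamma_v$ does not contain the opposite literal on the same tuple. An accepted tree becomes a sheaf for the sentence when we make exactly the atoms in $\Gamma_v$ true at $v$. This automaton has polynomial size.
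\end{proof}

\begin{corollary}
The logic $\mu_1(\exists\Box)$ is decidable over serial frames and over reflexive frames, with either kind of domain. Among the fifteen logics of the modal cube, $L(\exists\Box)$ is decidable exactly for \textup{K}, \textup{D} and \textup{T}.
\end{corollary}
\begin{proof}
For serial frames, add the conjunct $\Glob\Diamond\top$. For reflexive frames, put $\theta$ in negation normal form and replace each $\Box\psi$, recursively, with $\psi\land\Box\psi$. The result $\theta'$ is thin and has no plain $\forall$. It is equivalent to $\theta$ on reflexive models. If $\theta'$ holds in any model, then by monotonicity $\theta$ holds in the reflexive closure of that model. The other twelve logics are covered by Theorem~\ref{thm:frames}.
\end{proof}

\section{Between bundled and monodic}\label{sec:merge}

Call a formula \emph{monodic} if every subformula that starts with $\Box$ or $\mu$ has at most one free individual variable, and no subformula that starts with a quantifier has a free fixpoint variable. Its quantifiers need not be bundled.

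We separate the classical and the modal part of a monodic sentence $\zeta$ by renaming. Two kinds of subformulas get a new unary predicate, or a new letter, as a name:
\begin{itemize}
\item \emph{classical} ones, which are atomic or start with a quantifier, and have at most one free variable;
\item \emph{modal} ones, which start with $\Box$ or $\mu$, and have no free fixpoint variable.
\end{itemize}
The \emph{definition} of a name says that it is equivalent to its subformula, in which the outermost subformulas of the other kind are replaced by their names. Let $\Psi$ be the conjunction of the universal closures of the classical definitions. Let $U(x)$ be the conjunction of the modal definitions, all written in the variable $x$. Then $\Psi$ is a classical sentence, and $U$ is quantifier-free and contains only unary predicates and letters.

Let $\zeta_0$ be $\zeta$ with its outermost classical subformulas replaced by their names. It is a propositional formula. Then $\zeta_0\land\Glob\Psi\land\Glob\forall x\,U$ implies $\zeta$, and every model of $\zeta$ expands to a model of it. We say that $\zeta$ is \emph{over} a class $\mathcal C$ of classical sentences if $\Psi\in\mathcal C$.

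Call $\mathcal C$ \emph{tame} if satisfiability is decidable for sentences $\Psi\land\Lambda\land\forall x\,\beta(x)$, where $\Psi\in\mathcal C$, $\Lambda$ is a conjunction of ground literals, and $\beta$ is a Boolean combination of unary atoms. The monadic class is tame (see \cite{BGG97}); without equality, the non-monadic literals of $\Lambda$ only have to be free of clashes. The triguarded fragment is tame, since it is decidable with constants in the absence of equality \cite{KRS26}. It covers the two-variable and the guarded monodic sentences.

\begin{theorem}\label{thm:merge}
Let $\mathcal C$ be tame. Satisfiability of $\theta\land\zeta$, where $\theta\in\mu_1(\exists\Box)$ and $\zeta$ is a monodic sentence over $\mathcal C$, is decidable over constant domains and over increasing domains. The two sentences may share predicates of any arity.
\end{theorem}

The two languages can therefore also be nested, to any depth. A monodic formula $\alpha(x)$ can serve as an atom of $\theta$, by means of $\Glob\forall x(Px\leftrightarrow\alpha)$. A sentence $\theta'$ of $\mu_1(\exists\Box)$ can serve as an atom of $\zeta$, by means of $\Glob(p\leftrightarrow\theta')$. The proof lets a sheaf play the role of the quasimodels of \cite{HWZ00,WZ01}.

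\begin{proof}
We absorb $\zeta_0$ into $\theta$, and decide $\theta\land\Glob\Psi\land\Glob\forall x\,U$. Put $U$ in negation normal form. Let $\cl$ be the set of its subformulas, with free fixpoint variables repeatedly replaced by their binders. Take a new unary predicate $P_\chi$ for each $\chi\in\cl$, and put
\[\theta^+=\theta\land\Glob\forall x\Big(U\land\bigwedge_{\chi\in\cl}(P_\chi x\leftrightarrow\chi)\Big).\]
This sentence is thin once a vacuous fixpoint is placed in front of $\forall x$.

The \emph{type} $\tp(s)$ of an element is the set of unary predicates that hold of it. For types, write $\tau\rightsquigarrow\tau'$ if $P_{\Box\chi}\in\tau$ implies $P_\chi\in\tau'$ for all $\Box\chi\in\cl$. Call a sheaf \emph{good} if $\theta^+$ is true in it and the following hold at every node $v$.
\begin{enumerate}
\item[(G1)] There are a countable model $A_v$ of $\Psi$ and a map $e_v:S_v\to A_v$ that preserves and reflects atoms, such that every element of $A_v$ has the type of some token in $S_v$.
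\item[(G2)] (For constant domains only.) For each child $u$ of $v$ and each $s'\in S_u$, some $s\in S_v$ has $\tp(s)\rightsquigarrow\tp(s')$.
\end{enumerate}
For finite $S_v$, condition (G1) is decidable by tameness, with a constant for each token. By Lemma~\ref{lem:aut} it suffices to prove the following two statements.

\medskip\noindent\emph{A model gives a good sheaf of computably bounded width.}
Interpret $P_\chi$ as $\chi$. For each type $\tau$, add a letter $q_\tau$ that is true at the worlds where $\tau$ is realised. Apply Theorem~\ref{thm:small} to the thin sentence
\[\theta^+\land\Glob\textstyle\bigwedge_\tau(q_\tau\to\exists x\,(x\text{ has type }\tau)).\]
The sheaf is drawn from the model, so $S_v$ realises exactly the types realised at $w_v$. For (G1), take a countable elementary substructure of the structure at $w_v$ that contains the image of $S_v$. For (G2), the image of $s'$ also exists at $w_v$, and we take a token with the type it has there.

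\medskip\noindent\emph{A good sheaf of finite width gives a model.}
We build an unfolding with countable domains in which every token has infinitely many preimages under $t_z$. The root has domain $\mathbb N$. Let $z$ have depth $n$ and lie over $v$. Create a child $z'$ for each child $u$ of $v$ and each finite $Y$ with $X_z\cup\{0,\dots,n\}\subseteq Y\subseteq D_z$. Start from $t_{z'}=f_ut_z$, and adjust it as follows.
\begin{itemize}
\item For increasing domains, add infinitely many new elements over each token of $S_u$.
\item For constant domains, take for each $s'\in S_u$ a token $s$ as in (G2), and redirect to $s'$ an infinite subset of $t_z^{-1}(s)\setminus Y$. Choose these subsets pairwise disjoint.
\end{itemize}
Since $\theta^+$ is true in the sheaf, $\tp(s)\rightsquigarrow\tp(f_us)$ for all $s$. So in both cases $\tp(t_zd)\rightsquigarrow\tp(t_{z'}d)$ for all $d\in D_z$. Let $X_{z'}$ be a finite superset of $Y$ that is mapped onto $S_u$.

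To define the predicates at $z$, choose a surjection $a_z:D_z\to A_v$ such that $a_z=e_vt_z$ on $X_z$, and $\tp(a_zd)=\tp(t_zd)$ for all $d$. This is possible by (G1), because the preimages of tokens are infinite. Pull the predicates back along $a_z$. As there is no equality, $\Psi$ holds at every world. Conditions (U1)--(U3) hold, so $\theta$ is true at the root by Lemma~\ref{lem:unfold}.

It remains to verify $U$. We show that if $\chi\in\cl$ holds of $t_zd$ at $v$, then it holds of $d$ at $z$.

Suppose first that the tokens of $d$ follow the maps $f$ throughout the subtree of $z$. Label that subtree with the types of $d$, and the subtree of $v$ with the types of the images of $t_zd$, keeping the letters in both. The two labelled trees are bisimilar, and the claim follows. This covers all $d$ for increasing domains. For constant domains it covers $d\in\mathbb N$ at all depths greater than $d$.

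For the remaining depths we use downward induction. Literals transfer because $d$ and $t_zd$ have the same type and the letters agree. A formula $\Box\chi$ transfers by $\tp(t_zd)\rightsquigarrow\tp(t_{z'}d)$ and the induction hypothesis. A formula $\Diamond\chi$ transfers by (U3) with $Y=\{d\}$ and the induction hypothesis. For any other formula, Verifier copies her winning strategy from the sheaf until play reaches a literal or a modality. If that happens, the cases just treated show that she is in a winning position. If not, she wins as she does in the sheaf.
\end{proof}

Theorem~\ref{thm:merge} cannot be extended in either of two obvious ways. First, we cannot let an unbundled quantifier bind a variable that is free in an $\exists\Box$ formula, since the sentence $\Xi_2$ of Theorem~\ref{thm:boxex} does just that. Second, we cannot drop the restrictions on recursion.

\begin{theorem}\label{thm:one}
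Satisfiability is undecidable for sentences of the first-order modal $\mu$-calculus with one individual variable and unary predicates. This holds for constant and for increasing domains, over every class of frames that contains $\mathbb N$ with the successor relation.
\end{theorem}

The only non-uniform formulas needed have the shape $\mu Z.\forall x(Lx\to\Box\Glob(Qx\to Z))$. The stages of this fixpoint give each object an ordinal, and objects can then be compared although no formula mentions two of them. The proof is in Appendix A.

\section{Discussion}\label{sec:disc}

Over increasing domains, each of the four basic bundles is decidable on its own \cite{LPRW23}. Recursion separates them. Only $\exists\Box$, the bundle that came from epistemic logic, tolerates it under both domain assumptions, and it does so together with the monodic fragments. The results suggest that monodicity matters for facts that persist for unboundedly many steps, while bundling can take care of relational facts with a bounded lifetime. On transitive frames a single box already reaches unboundedly far, and bundling no longer helps.

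Several questions remain. We have no lower bound that matches \TEXP{} for one parameter. We have not studied equality, function symbols or satisfiability in finite domains. Theorem~\ref{thm:one} shows that the combined logic needs some restriction on recursion, but it does not show that uniformity is the weakest possible one. In particular, it leaves open alternation-free recursion that passes from one object to another.

\section*{Appendix A: Undecidability with one variable}

We prove Theorem~\ref{thm:one}. The tiling systems that tile a finite torus are recursively inseparable from those that do not tile at all \cite{GK72,BGG97}. We construct a sentence that is satisfiable in the first case and unsatisfiable in the second. The grid is described through several orders, in the spirit of Otto \cite{Ott01}.

\paragraph{A grid from orders.}
A \emph{colour} is an element of $(\mathbb Z/2)^2$, and a \emph{label} is a colour together with a tile. Take two indices $\kappa^+,\kappa^-$ for each colour $\kappa$. For each of these eight indices $i$ take a further index $\bar\imath$, and put $\bar{\bar\imath}=i$.

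Consider a non-empty labelled set with a transitive relation $<_i$ for each index. Write $a\prec_\kappa b$ if both $a<_{\kappa^+}b$ and $a<_{\kappa^-}b$. For $a$ of colour $\kappa$, define:
\begin{itemize}
\item $h(a,b)$: $b$ has colour $\kappa+e_1$, $b\prec_\kappa a$, $a\prec_{\kappa+e_2}b$, and the tiles match horizontally;
\item $v(a,b)$: $b$ has colour $\kappa+e_2$, $a\prec_\kappa b$, and the tiles match vertically;
\item $\gamma(a,b)$: if $b$ has colour $\kappa+e_2$ and $a\prec_{\kappa+e_1}b$, then $v(a,b)$.
\end{itemize}
Call the structure \emph{grid-like} if every element has an $h$-successor and a $v$-successor, and $\gamma$ holds of all pairs.

A grid-like structure yields a tiling by Lemma~\ref{lem:grid}. Indeed, if $a$ has colour $\kappa$, then $v(a,b)$, $h(a,c)$ and $h(b,d)$ give $c\prec_\kappa a\prec_\kappa b\prec_\kappa d$. So $\gamma(c,d)$ gives $v(c,d)$.

Conversely, a tiled torus can be made grid-like. We may assume that its sides are even, and colour its points by parity. For each $\kappa$, the squares with a lower left corner $a$ of colour $\kappa$ partition the torus. Let $<_{\kappa^+}$ and $<_{\kappa^-}$ be linear orders in which each such square is an interval, ordered as
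\[a+e_1<a<a+e_2<a+e_1+e_2,\]
and which list the squares in opposite orders. Then $\prec_\kappa$ relates only points of the same square. So $h(a,a+e_1)$, $v(a,a+e_2)$ and $\gamma(a,b)$ always hold. Let $<_{\bar\imath}$ be the reverse of $<_i$.

\paragraph{The sentence.}
We use unary predicates $Q$ and $L_i$, and one for each label. The intention is that $Q$ marks one element $a$, and $L_i$ holds of the elements below $a$ in $<_i$. Fix the label $\lambda$ of $a$. Read $x<_ia$ as $L_ix$, and $a<_ix$ as $\neg L_ix$. Then $h(a,x)$, $v(a,x)$ and $\gamma(a,x)$ become quantifier-free formulas $h_\lambda(x)$, $v_\lambda(x)$ and $\gamma_\lambda(x)$. Let $\delta_\lambda(x)$ say that if the colour of $x$ is not that of $\lambda$, then $L_ix\lor L_{\bar\imath}x$ holds for all $i$.

Our sentence is $\Glob$ applied to the conjunction of:
\begin{enumerate}
\item[(i)] $\Diamond\top$, and every $x$ has exactly one label, which it keeps in all successors;
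\item[(ii)] $\forall x\,\Fut Qx$;
\item[(iii)] $\exists x(Qx\land\lambda x)\to\exists x\,h_\lambda\land\exists x\,v_\lambda\land\forall x(\gamma_\lambda\land\delta_\lambda)$, for each label $\lambda$;
\item[(iv)] $\mu Z.\forall x(L_ix\to\Box\Glob(Qx\to Z))$, for each index $i$.
\end{enumerate}

\paragraph{From a torus to a model.}
Take the worlds $\mathbb N$ with the successor relation, and the torus as constant domain. Let $a_0,a_1,\dots$ run cyclically through the torus. At world $n$, let $Q=\{a_n\}$ and $L_i=\{b:b<_ia_n\}$. Then (i)--(iii) hold. Formula (iv) holds at every world $n$, by induction on the place of $a_n$ in $<_i$.

\paragraph{From a model to a tiling.}
Take an increasing domain model, restricted to the worlds reachable from one where the sentence holds. Let $Z_i^\alpha$ be the ordinal approximants of (iv), and let $\alpha_i(w)$ be the least $\alpha$ with $w\in Z_i^{\alpha+1}$. For $a\in D_w$ put
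\[\rk_i(w,a)=\sup\{\alpha_i(u)+1: u\text{ is one or more steps from }w\text{ and }Qa\text{ holds at }u\}.\]
This ordinal does not increase along $R$. By (iv), if $L_ib$ holds at $w$, then $\rk_i(w,b)\le\alpha_i(w)$.

As in Lemma~\ref{lem:force}, build an infinite path and a countable non-empty set $E$. For each $a\in E$ we carry out the following task infinitely often: extend the path to a world where $Qa$ holds, and add to $E$ the two witnesses that (iii) provides there. Along the path, $\rk_i(w,a)$ reaches a final value $\rk_i(a)$. Define $a<_ib$ iff $\rk_i(a)<\rk_i(b)$.

Call a world $w$ on the path \emph{late for $a$} if $Qa$ holds at $w$, and all ranks of $a$ have their final values at the preceding world $w'$. If $w$ is late for $a$ and $L_ib$ holds at $w$, where $b\in E$, then
\[\rk_i(b)\le\rk_i(w,b)\le\alpha_i(w)<\rk_i(w',a)=\rk_i(a).\]
So $L_ib$ implies $b<_ia$.

Now let $a,b\in E$ have different colours. Apply $\delta_\lambda$, for the label $\lambda$ of $b$, at a world that is late for $b$ and contains $a$. It shows that $a<_ib$ or $a<_{\bar\imath}b$, for each $i$. Let $w$ be late for $a$ and contain $b$, and suppose that $L_ib$ fails at $w$. Then $L_{\bar\imath}b$ holds there, so $b<_{\bar\imath}a$, and therefore $a<_ib$.

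Thus, at a world that is late for $a$, our reading of $L_i$ and $\neg L_i$ is correct for all members of $E$ that exist there and differ from $a$ in colour. The conditions $h$, $v$ and $\gamma$ compare only elements of different colours. By (iii), $E$ is grid-like, and so the system tiles. \qed

\end{document}
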